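# A short proof of entrywise eigenvector universality for spiked Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kunisky proved that, for a delocalized supercritical spike, the law of the entries of the top eigenprojector asymptotically depends only on the first two moments of the noise. We give a short proof of their theorem, for arbitrary variance profiles and several dependent matrices, with weaker hypotheses and a smaller error. The only input from random matrix theory is the bound $\|W\|\le 2+o(1)$. The rest is one second-moment computation with self-avoiding paths, the Schur complement formula, and the ordinary central limit theorem. The proof also identifies the limit law.

## 1. Introduction

### Setting

Fix $\theta>1$ and $L\ge1$, and put
$$\lambda=\theta+\theta^{-1},\qquad \rho=\sqrt{1-\theta^{-2}}.$$
Let $W=(W^1,\dots,W^L)$ be a tuple of random Hermitian $n\times n$ matrices satisfying the following hypothesis.

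> **(H)** The vectors $(W^a_{ik})_{a\le L}$, for $i\le k$, are independent. For all $a,i,k$,
> $$\mathbb E W^a_{ik}=0,\qquad \sum_{l}\mathbb E|W^a_{il}|^2=1,\qquad \mathbb E|W^a_{ik}|^6\le Kn^{-3}.$$

Entries of different matrices in the same position may be arbitrarily dependent. Let $v^1,\dots,v^L\in\mathbb C^n$ be deterministic unit vectors, and set
$$\mu=\max_a\|v^a\|_\infty\ge n^{-1/2}.$$
Let $u^a=u^a(W)$ be a unit top eigenvector of $\theta v^av^{a*}+W^a$, with its phase chosen so that $v^{a*}u^a\ge0$.

Derivatives and covariance matrices refer to real and imaginary parts. We write $\|\psi\|_{C^3}$ for the largest supremum norm of $\psi$ and its partial derivatives of order at most three.

### The best previous result

Chen and Kunisky [5, Theorem 1.4] consider tuples of *generalized Wigner matrices*. These satisfy (H), have off-diagonal variances bounded below by $c/n$, and obey the tail bound
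$$\mathbb P(\sqrt n\,|W^a_{ik}|\ge t)\le\beta^{-1}e^{-t^\beta}\tag{1}$$
for some $\beta>0$. They prove (2) below with error $Cn^{-1/2+10\varepsilon_v+\varepsilon}$, for every $\varepsilon>0$, when $\varepsilon_v<1/20$ and $\phi$ is bounded with five bounded derivatives.

Their proof is the only one I know. It starts from the isotropic local law [4] and exchanges all $n(n+1)/2$ entries one at a time. Each exchange uses a fourth-order resolvent expansion inside a fourth-order Taylor expansion. The resulting monomials are classified, and one class needs a separate fluctuation-averaging argument.

Other work gives Gaussian limits for eigenvector entries when $\theta\to\infty$ [3, 9]. Ferreira and Metz [11] derive entry distributions in a related model by the non-rigorous cavity method. Geng, He, Liu and Zou [12] obtain the limits of outlier eigenvalues from norm bounds without a local law, but do not treat entrywise fluctuations.

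### What is new

We give a different proof, of a statement that contains [5, Theorem 1.4].

**Theorem 1.** *Let $W$ and $X$ satisfy (H), and suppose $(W^a_{ik})_a$ and $(X^a_{ik})_a$ have the same covariance matrix for all $i,k$. Suppose $\mu\le C_vn^{-1/2+\varepsilon_v}$ with $\varepsilon_v>0$. Then for all $i,j\in[n]$ and all $\phi\in C^3(\mathbb C^L;\mathbb R)$,*
$$\Big|\mathbb E\phi\Big(\big(n\,u^a_i(W)\overline{u^a_j(W)}\big)_a\Big)-\mathbb E\phi\Big(\big(n\,u^a_i(X)\overline{u^a_j(X)}\big)_a\Big)\Big|\le C\|\phi\|_{C^3}\,n^{-1/2+4\varepsilon_v},\tag{2}$$
*where $C$ depends only on $\theta,L,K,C_v,\varepsilon_v$.*

We never compare $W$ with $X$. Instead we show that the eigenvector entries are close to explicit Gaussians.

To treat both kinds of complex second moment at once, append the conjugates to the list: $W^{a+L}=\overline{W^a}$ and $v^{a+L}=\overline{v^a}$. The longer list still satisfies (H). For $a,b\le2L$ define
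$$S^{ab}_{ik}=\mathbb E\,W^a_{ik}\overline{W^b_{ik}},\qquad 
\Gamma^{ab}_i=n\sum_{\ell\ge1}\theta^{-2\ell}\sum_k\big[(S^{ab})^\ell\big]_{ik}\,v^a_k\overline{v^b_k}.\tag{3}$$
By Cauchy–Schwarz, every row and column of $S^{ab}$ has $\ell^1$ norm at most $1$. Its entries are $O(1/n)$, hence so are those of its positive powers, uniformly in $\ell$. Thus $\Gamma^{ab}_i=O(1)$.

Let $g_1,\dots,g_n\in\mathbb C^L$ be independent centred Gaussian vectors with
$$\mathbb E\,g^a_i\overline{g^b_i}=\Gamma^{ab}_i\quad(a,b\le 2L),\qquad\text{where } g_i^{a+L}=\overline{g^a_i}.$$
Such vectors exist because (3) is a sum of covariances. Its $\ell$-th term gives the second moments of $\big(\sqrt n\,\theta^{-\ell}(W^a_{(1)}\cdots W^a_{(\ell)}v^a)_i\big)_a$, where the $W_{(s)}$ are independent copies of $W$. Put
$$G^a_i=\rho\,(\sqrt n\,v^a_i+g^a_i).$$

**Theorem 2.** *Assume (H). For every $I\subset[n]$ and every $\psi\in C^3(\mathbb C^{I\times[L]};\mathbb R)$,*
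$$\Big|\mathbb E\psi\big((\sqrt n\,u^a_i)_{i\in I,\,a\le L}\big)-\mathbb E\psi\big((G^a_i)_{i\in I,\,a\le L}\big)\Big|\le C\|\psi\|_{C^3}\,\mu,$$
*where $C$ depends only on $\theta,L,K,|I|$.*

Sections 2–4 prove both theorems. In [5] the limit is identified only for averages over entries, and only for nearly uncorrelated matrices with nearly constant variances. That is their second main result, Theorem 1.8, which we recover in Section 5.

**Credit for ideas.** Expansions in self-avoiding paths go back to Feenberg [10], and were used to build estimators for spiked matrices in [7, 13]. Identity (6) is a matrix Dyson equation [8]. Estimates like Proposition 5 are known by local-law methods; see [4] for one resolvent and [6] for several resolvents of a Wigner matrix. We prove the version we need directly. Removing a row to gain independence is the standard leave-one-out method; see, for example, [1].

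Below, $C$, $c$ and implicit constants depend only on the parameters of the statement being proved. We may assume that $n$ is large.

## 2. Two standard tools

Let $\kappa=(2+\lambda)/2$, so that $2<\kappa<\lambda$. Define the event
$$\Omega=\{\|W^a\|\le\kappa\text{ for all }a\}.$$

**Lemma 3 (norm bound).** $\mathbb P(\Omega^c)\le Cn^{-1/2}$.

*Proof.* We quote the following moment-method bound [2, Theorem 2.7 and (2.4)]. Let $B$ be Hermitian with independent centred upper-triangular entries. Suppose that
$$\sum_k\mathbb E|B_{ik}|^2\le1,\qquad \mathbb E|B_{ik}|^2\le K'/n,\qquad |B_{ik}|\le1/q,$$
where $K'\ge1$ and $1\le q\le n^{1/10}K'^{-1/9}$. Then for $t\geq 0$,
$$\mathbb P\big(\|B\|\ge2+C\sqrt{\log n}/q+t\big)\le2e^{-cq^2t^2}.$$

Take $q=n^{1/20}$. Obtain $B$ from $W^a$ by setting to zero the entries of modulus greater than $1/(2q)$ and then recentring. Some entry is set to zero with probability at most $n^2\cdot Kn^{-3}(2q)^6=O(n^{-7/10})$. Recentring changes each entry by at most $Kn^{-3}(2q)^5$, and so changes the norm by $o(1)$. ∎

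**Lemma 4 (central limit theorem).** *Let $\xi_1,\dots,\xi_N\in\mathbb R^d$ be independent and centred, with sum $\zeta$. Let $g$ be a centred Gaussian vector. Then*
$$|\mathbb E\psi(\zeta)-\mathbb E\psi(g)|\le C_d\|\psi\|_{C^3}\Big(\|\operatorname{Cov}\zeta-\operatorname{Cov}g\|+\sum_k\mathbb E\|\xi_k\|^3\Big).$$

*Proof.* This is Lindeberg's classical argument. By Taylor's formula, replacing one independent centred summand $\xi$ by another, $\xi'$, changes the expectation by at most
$$C_d\|\psi\|_{C^3}\big(\|\operatorname{Cov}\xi-\operatorname{Cov}\xi'\|+\mathbb E\|\xi\|^3+\mathbb E\|\xi'\|^3\big).$$
First replace each $\xi_k$ by a Gaussian $\xi_k'$ with the same covariance, noting that $\mathbb E\|\xi'_k\|^3\le C_d\,\mathbb E\|\xi_k\|^3$. Then write each of $\sum_k\xi_k'$ and $g$ as a sum of $m$ i.i.d. Gaussians, exchange these one at a time, and let $m\to\infty$. ∎

## 3. Resolvents from self-avoiding paths

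For $I\subset[n]$, write $J=[n]\setminus I$. If $\|W^a_{JJ}\|\le\kappa$, let $R^{a,I}$ be $(\lambda-W^a_{JJ})^{-1}$, padded with zeros to size $n\times n$. Otherwise let $R^{a,I}=0$. The first case always applies on $\Omega$. The matrix $R^{a,I}$ is Hermitian, has norm at most $(\lambda-\kappa)^{-1}$, and depends only on entries with both indices in $J$.

We write $Y=O_2(\varepsilon)$ to mean $\mathbb E[\mathbf 1_\Omega|Y|^2]\le C\varepsilon^2$.

**Proposition 5.** *Let $a,b\le2L$. Let $x,x'\in\mathbb C^n$ be deterministic, supported on $J$, and of norm at most $1$. Let $f\in\mathbb C^n$ be a deterministic row vector with $\|f\|_\infty=O(1)$, and put $d=f(\theta^2-S^{ab})^{-1}$. Then, with constants that may depend on $|I|$,*
$$x^*R^{a,I}x'=\theta^{-1}x^*x'+O_2(n^{-1/2}),\tag{4}$$
$$x^*R^{b,I}\operatorname{diag}(f)\,R^{a,I}x'=x^*\operatorname{diag}(d)\,x'+O_2(n^{-1/2}).\tag{5}$$

*Proof.* Both left sides come from blocks of one inverse matrix. We will write down an approximation to that inverse.

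**Block form.** We have $\|d\|_\infty\le\|f\|_\infty/(\theta^2-1)$, and (5) is linear in $f$. After rescaling $f$, we may therefore assume
$$\theta^{-1}+\|d\|_\infty\le\alpha:=\tfrac12(1+\theta^{-1})<1.$$
For $i,k\in[n]$, define the $2\times2$ matrices
$$A_{ik}=\begin{pmatrix}W^b_{ik}&0\\0&W^a_{ik}\end{pmatrix},\quad 
Z_i=\begin{pmatrix}\lambda&-f_i\\0&\lambda\end{pmatrix},\quad 
M_i=\begin{pmatrix}\theta^{-1}&d_i\\0&\theta^{-1}\end{pmatrix},\quad 
Q_{ik}=A_{ik}M_kA_{ki}.$$
Then $\|M_i\|\le\alpha$, $\mathbb E\|A_{ik}\|^2\le C/n$ and $\mathbb E\|Q_{ik}\|^2\le C/n^2$. Moreover,
$$Z_i=M_i^{-1}+\sum_{k=1}^n\mathbb EQ_{ik}.\tag{6}$$
Indeed, the diagonal entries of (6) say that $\lambda=\theta+\theta^{-1}$. The upper right entry says that $-f_i=-\theta^2d_i+(dS^{ab})_i$, which is the definition of $d$.

Let $A=(A_{ik})_{i,k\in J}$, $Z=\operatorname{diag}(Z_i)_{i\in J}$ and $M=\operatorname{diag}(M_i)_{i\in J}$ act on $(\mathbb C^2)^J\cong\mathbb C^J\oplus\mathbb C^J$. On $\Omega$,
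$$(Z-A)^{-1}=\begin{pmatrix}R^{b,I}&R^{b,I}\operatorname{diag}(f)R^{a,I}\\0&R^{a,I}\end{pmatrix},$$
with blocks restricted to $J$, and this matrix has norm $O(1)$. Both claims thus follow if
$$w^*(Z-A)^{-1}z=w^*Mz+O_2(n^{-1/2})$$
for all deterministic unit vectors $w,z\in(\mathbb C^2)^J$. Since the inverse is bounded on $\Omega$, it suffices to find a random vector $y$ with
$$\mathbb E|w^*(y-Mz)|^2\le C/n\qquad\text{and}\qquad\mathbb E\|(Z-A)y-z\|^2\le C/n.\tag{7}$$

**The path sum.** A *path* is a sequence $\gamma=(\gamma_0,\dots,\gamma_\ell)$ of distinct elements of $J$. Its length is $|\gamma|=\ell\ge0$. Define
$$t_\gamma=M_{\gamma_0}A_{\gamma_0\gamma_1}M_{\gamma_1}\cdots A_{\gamma_{\ell-1}\gamma_\ell}M_{\gamma_\ell}z_{\gamma_\ell}\in\mathbb C^2,\qquad y_i=\sum_{\gamma:\,\gamma_0=i}t_\gamma .$$
Prepending a vertex $i\notin\gamma$ multiplies $t_\gamma$ by $M_iA_{i\gamma_0}$, which is independent of $t_\gamma$. By (H), $\sum_{i=1}^n\mathbb E\|A_{ik}h\|^2=\|h\|^2$ for each fixed $h\in\mathbb C^2$. Induction on $\ell$ gives $\sum_{|\gamma|=\ell}\mathbb E\|t_\gamma\|^2\le\alpha^{2\ell}$, and hence
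$$\sum_\gamma(1+|\gamma|)^2\,\mathbb E\|t_\gamma\|^2\le C.\tag{8}$$

We will bound four sums by the same observation. Each term will be a product of deterministic factors and independent centred factors, with one centred factor for each edge in some set of unordered edges (loops are allowed). Terms with different edge sets are orthogonal in $L^2$: integrate out an edge that belongs to only one of them. Therefore:

> $(\ast)$ If each edge set occurs at most twice in the sum, then its second moment is at most twice the sum of the second moments of its terms.

**The first bound in (7).** Paths of length zero contribute exactly $Mz$ to $y$, so
$$w^*(y-Mz)=\sum_\gamma\ \sum_{i\in J\setminus\gamma}w_i^*M_iA_{i\gamma_0}t_\gamma .$$
The edge set determines the path $(i,\gamma)$ up to reversal. By $(\ast)$ and (8), the second moment is at most
$$\frac Cn\sum_i\|w_i\|^2\sum_\gamma\mathbb E\|t_\gamma\|^2\le \frac Cn.$$

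**The second bound in (7).** Split the sum $(Ay)_i=\sum_\gamma A_{i\gamma_0}t_\gamma$ according to where $\gamma$ visits $i$.

- The paths avoiding $i$ contribute $M_i^{-1}y_i-z_i$.
- A path with $\gamma_1=i$ has the form $(k,\gamma')$, where $\gamma'_0=i$ and $k\in J\setminus\gamma'$. It contributes $Q_{ik}t_{\gamma'}$.
- The remaining paths have $\gamma_s=i$ for some $s\ne1$. Call this set of paths $\mathcal C_i$.

Together with (6), this gives the exact identity
$$\big((Z-A)y-z\big)_i=\sum_{\gamma:\,\gamma_0=i}\Big(\sum_{k\in\gamma\cup I}\mathbb EQ_{ik}\Big)t_\gamma-\sum_{\gamma:\,\gamma_0=i}\ \sum_{k\in J\setminus\gamma}(Q_{ik}-\mathbb EQ_{ik})\,t_\gamma-\sum_{\gamma\in\mathcal C_i}A_{i\gamma_0}t_\gamma .$$

For fixed $i$, the observation $(\ast)$ applies to each of these three sums.

- In the first, distinct paths starting at $i$ have distinct edge sets.
- In the second, the edge set determines the path $(k,\gamma)$ up to reversal.
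- In the third, $\{i,\gamma_0\}$ is not an edge of $\gamma$, because $s\ne1$. Adding it produces a cycle through $i$ (a loop if $s=0$), with a possibly empty tail attached at $i$. This determines $\gamma$ up to the direction in which the cycle is traversed.

Now sum the second moments over $i$. Each path starts at one vertex and lies in at most $1+|\gamma|$ of the sets $\mathcal C_i$. By (8),
$$\mathbb E\|(Z-A)y-z\|^2\le C\sum_\gamma\left(\frac{(1+|\gamma|+|I|)^2}{n^2}+n\cdot\frac1{n^2}+\frac{1+|\gamma|}{n}\right)\mathbb E\|t_\gamma\|^2\le\frac Cn .\qquad∎$$

## 4. Proofs of the theorems

### Proof of Theorem 2

We may assume $\|\psi\|_{C^3}\le1$. For $a\le 2L$ and $i\in I$, set
$$p^a=R^{a,I}v^a,\qquad \zeta^a_i=\sqrt n\sum_{k\in J}W^a_{ik}\,p^a_k .$$

**Step 1: $\sqrt n\,u^a_i$ is close to $\rho(\sqrt n\,v^a_i+\zeta^a_i)$.**

Fix $a$ and drop it from the notation. Write $R=R^{a,\varnothing}$ and $H=\theta vv^*+W$. Let
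$$\eta=\max_{x,x'}\Big(|x^*Rx'-\theta^{-1}x^*x'|+|x^*R^2x'-(\theta^2-1)^{-1}x^*x'|\Big),$$
where $x,x'$ range over $v$ and the basis vectors $e_i$, $i\in I$. Apply Proposition 5 with no rows removed, $b=a$ and $f=(1,\dots,1)$. Then $d=f/(\theta^2-1)$, so $\eta=O_2(n^{-1/2})$.

We work on $\Omega\cap\{\eta\le c\}$ for a small constant $c$. By Lemma 3 and Chebyshev's inequality, this event has probability $1-O(n^{-1/2})$.

We have $(H-\lambda)Rv=(\theta\,v^*Rv-1)v$ and $\|Rv\|\ge(\lambda+\kappa)^{-1}$. So $H$ has an eigenvalue $\hat\lambda=\lambda+O(\eta)$. By interlacing, the second largest eigenvalue of $H$ is at most $\kappa$. For $c$ small, $\hat\lambda$ is therefore the top eigenvalue, and it exceeds $\kappa$ by at least $(\lambda-\kappa)/2$.

The eigenvector equation $(\hat\lambda-W)u=\theta(v^*u)v$ gives $u=\hat Rv/\|\hat Rv\|$, where
$$\hat R=(\hat\lambda-W)^{-1}=R+(\lambda-\hat\lambda)R^2+O(\eta^2)$$
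in operator norm. By the definition of $\eta$, both $(Rv)_i$ and $(R^2v)_i$ are $O(\mu+\eta)$ for $i\in I$. Also $\|\hat Rv\|^{-1}=\sqrt{\theta^2-1}+O(\eta)=\theta\rho+O(\eta)$. Hence
$$u_I=\theta\rho\,(Rv)_I+O\big(\eta(\mu+\eta)\big).$$

The vector $(\lambda-W)(Rv-p)$ vanishes on $J$ and equals $v+Wp$ on $I$. Applying $R$ and restricting to $I$ gives the Schur complement identity
$$(Rv)_I=R_{II}\,(v+Wp)_I ,\tag{9}$$
which holds on all of $\Omega$. Since $R_{II}=\theta^{-1}\mathrm{Id}+O(\eta)$, its inverse is $\theta\,\mathrm{Id}+O(\eta)$ on our event. We conclude that
$$u_I=\rho\,(v+Wp)_I+O\big(\eta(\mu+\eta)\big).$$

Finally, $\sqrt n\,\mathbb E[\mathbf 1_\Omega\,\eta(\mu+\eta)]\le C(\mu+n^{-1/2})\le C\mu$. We apply this to each $a\le L$. As $\psi$ is bounded and Lipschitz,
$$\Big|\mathbb E\psi\big((\sqrt n\,u^a_i)_{i,a}\big)-\mathbb E\psi\big((\rho\sqrt n\,v^a_i+\rho\zeta^a_i)_{i,a}\big)\Big|\le C\mu.\tag{10}$$

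**Step 2: $\zeta$ is close in law to $g$.**

Let $\mathcal F$ be generated by the entries of all the matrices with both indices in $J$. The vectors $p^a$ are $\mathcal F$-measurable, and always $\|p^a\|\le C$. Given $\mathcal F$, the vector $\zeta$ is a sum of independent centred vectors indexed by $(i,k)\in I\times J$. We estimate the two error terms in Lemma 4.

*Covariance.* The blocks $\zeta_i$, $i\in I$, are conditionally independent, just as the $g_i$ are independent. Fix $i\in I$ and $a,b\le2L$, and take $f_k=nS^{ab}_{ik}$. The corresponding $d$ satisfies $\sum_{k=1}^nd_kv^a_k\overline{v^b_k}=\Gamma^{ab}_i$, by (3). Applying (5) to the restrictions of $v^b$ and $v^a$ to $J$ gives
$$\mathbb E\big[\zeta^a_i\overline{\zeta^b_i}\,\big|\,\mathcal F\big]=v^{b*}R^{b,I}\operatorname{diag}(f)R^{a,I}v^a=\Gamma^{ab}_i+O(\mu^2)+O_2(n^{-1/2}).$$
The term $O(\mu^2)$ accounts for the indices $k\in I$.

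*Third moments.* The conditional third moments of the summands add up to at most $C\sum_a\sum_k|p^a_k|^3$. Fix $a$ and $k\in J$, and let $h=R^{a,I\cup\{k\}}v^a$. Apply (9) to the matrix $W^a_{JJ}$ with the single index $k$ removed. On $\Omega$ this gives
$$|p^a_k|\le C\big(|v^a_k|+|(W^ah)_k|\big).$$
The vector $h$ is independent of row $k$, and $\|h\|\le C$. Expanding the fourth moment of a sum of independent centred variables gives $\mathbb E|(W^ah)_k|^4\le Cn^{-2}$. Therefore
$$\mathbb E\Big[\mathbf 1_\Omega\sum_k|p^a_k|^3\Big]\le C\sum_k\big(|v^a_k|^3+n^{-3/2}\big)\le C\mu .$$

Both error terms are bounded by a constant everywhere, and $\mathbb P(\Omega^c)\le C\mu$. So both have expectation $O(\mu)$. Lemma 4, applied conditionally on $\mathcal F$, lets us replace $\zeta$ by $g$ in (10) at a cost of $O(\mu)$. ∎

### Proof of Theorem 1

Take $I=\{i,j\}$, allowing $i=j$, and let $\Phi(z)=\phi\big((z^a_i\overline{z^a_j})_a\big)$. The derivatives of $\Phi$ can grow polynomially, so we insert a cutoff.

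The Gaussian vector $G_I=(G^a_k)_{k\in I,\,a\le L}$ has mean $O(n^{\varepsilon_v})$ and covariance $O(1)$. Hence $\mathbb P(\|G_I\|>T)\le C/n$ for $T=C_0n^{\varepsilon_v}$, with $C_0$ a large constant. Fix a smooth compactly supported function $\chi$ with values in $[0,1]$ that equals $1$ on the unit ball. Put $\chi_T(z)=\chi(z/T)$. Then
$$\|\chi_T\|_{C^3}\le C,\qquad\|\chi_T\Phi\|_{C^3}\le CT^3\|\phi\|_{C^3},\qquad|\Phi-\chi_T\Phi|\le\|\phi\|_\infty(1-\chi_T).$$
Applying Theorem 2 to $\chi_T\Phi$ and to $1-\chi_T$ gives
$$\Big|\mathbb E\phi\big((n\,u^a_i\overline{u^a_j})_a\big)-\mathbb E\phi\big((G^a_i\overline{G^a_j})_a\big)\Big|\le C\|\phi\|_{C^3}T^3\mu\le C\|\phi\|_{C^3}\,n^{-1/2+4\varepsilon_v}.\tag{11}$$
By (3), the law of $G$ is the same for $W$ and $X$. So (2) follows from the triangle inequality. ∎

## 5. The Gaussian formula for weakly Wigner tuples

This section is not needed for Theorems 1 and 2. It shows that the second main result of [5] also follows.

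Fix fields $\mathbb F_a\in\{\mathbb R,\mathbb C\}$. Let $h=(h^a)_{a\le L}$ have independent standard $\mathbb F_a$-Gaussian coordinates, and let $h_1,\dots,h_n$ be independent copies of $h$. Let $\Sigma$ be the covariance of $h$ on the real space $\prod_a\mathbb F_a$, so that $\Sigma\succeq\frac12\mathrm{Id}$.

**Corollary 6.** *Let $W^a$ and $v^a$ have entries in $\mathbb F_a$, with $\mu\le C_vn^{-1/2+\varepsilon_v}$. In place of (H), assume that the vectors $(W^a_{ik})_a$, $i\le k$, are independent, centred and satisfy (1). Assume also that their covariances $\Sigma_{ik}$ obey*
$$\|n\Sigma_{ik}-\Sigma\|\le C_Wn^{-\varepsilon_W}\qquad(i<k),$$
*where $\varepsilon_v,\varepsilon_W>0$. Put $Y^a_i=\rho\sqrt n\,v^a_i+\theta^{-1}h^a_i$. Then for any functions $\phi_{ij}$ with $\|\phi_{ij}\|_{C^3}\le1$,*
$$\bigg|\frac1{n^2}\sum_{i,j}\Big(\mathbb E\phi_{ij}\big((n\,u^a_i\overline{u^a_j})_a\big)-\mathbb E\phi_{ij}\big((Y^a_i\overline{Y^a_j})_a\big)\Big)\bigg|\le C\big(n^{-1/2+4\varepsilon_v}+n^{-\varepsilon_W/2}\big).$$

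Taking $\phi_{ij}=\psi\big((nv^a_i\overline{v^a_j})_a,\,\cdot\,\big)$ gives the first assertion of [5, Theorem 1.8]. The second assertion concerns signals with i.i.d. coordinates of modulus $n^{-1/2}$. It follows by conditioning on the signals, taking $\varepsilon_v=\varepsilon/4$, and discarding the $n$ terms with $i=j$.

*Proof.* We add a little noise to make the covariances exact. Let $\delta=2C_Wn^{-\varepsilon_W}$, so that $n\Sigma_{ik}\preceq(1+\delta)\Sigma$ for $i<k$. Let $N$ be a Hermitian tuple, independent of $W$, with zero diagonals and with independent centred Gaussian vectors $(N^a_{ik})_a$, $i<k$, of covariance
$$\frac{\Sigma}{n-1}-\frac{\Sigma_{ik}}{1+\delta}\succeq0 .$$
This covariance has norm $O((\delta+1/n)/n)$. The standard net bound [14, Section 4.4], applied to real and imaginary parts, gives $\mathbb E\|N^a\|\le C(\delta+1/n)^{1/2}$. The tuple
$$X^a=(1+\delta)^{-1/2}(W^a-\operatorname{diag}W^a)+N^a$$
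satisfies (H), with zero diagonals and off-diagonal covariance $\Sigma/(n-1)$.

*The claim for $X$.* Set $h^{a+L}=\overline{h^a}$. Then $S^{ab}=\mathbb E[h^a\overline{h^b}]\,P$, where $P$ is the stochastic matrix with zero diagonal and all other entries $1/(n-1)$. Whenever $\mathbb E[h^a\overline{h^b}]\ne0$, we have $v^a=v^b$. Moreover,
$$n\sum_kP_{ik}|v^a_k|^2=\frac n{n-1}\big(1-|v^a_i|^2\big)=1+O(\mu^2).$$
The estimate $1+O(\mu^2)$ also holds with $P^\ell$ in place of $P$, because $P$ is stochastic. Summing the series (3) gives
$$\rho^2\Gamma^{ab}_i=\theta^{-2}\,\mathbb E[h^a\overline{h^b}]+O(\mu^2).$$
Step 2 uses the covariance of $g$ only up to an error $O(\mu)$. So (11) holds for $X$ with $Y$ in place of $G$.

*From $X$ to $W$.* By Step 1, with probability $1-O(n^{-1/2})$ we have, for every $a$, that $\|X^a\|\le\kappa$ and that $\theta v^av^{a*}+X^a$ has top spectral gap at least $(\lambda-\kappa)/2$. On this event, the Davis–Kahan inequality gives
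$$\Delta_a:=\big\|u^a(W)u^a(W)^*-u^a(X)u^a(X)^*\big\|_{\mathrm F}\le C\|W^a-X^a\|\le C\Big(\delta+\|N^a\|+\max_i|W^a_{ii}|\Big).$$
By (1) and the bound on $\mathbb E\|N^a\|$, the right side has expectation $O(n^{-\varepsilon_W/2}+n^{-1/2+\varepsilon_v})$. By Cauchy–Schwarz, the average $n^{-2}\sum_{i,j}\phi_{ij}\big((nu^a_i\overline{u^a_j})_a\big)$ changes by at most $C\sum_a\Delta_a$ when $X$ is replaced by $W$. The average is bounded, so the exceptional event contributes $O(n^{-1/2})$. ∎

## References

1. E. Abbe, J. Fan, K. Wang, Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48 (2020), 1452–1474.
2. F. Benaych-Georges, C. Bordenave, A. Knowles. Spectral radii of sparse random matrices. *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020). Numbering as in arXiv:1704.02945, version of September 2019.
3. B. Bhattacharya, A. Chakrabarty, R. S. Hazra. Outlier eigenvalues and eigenvectors of generalized Wigner matrices with finite-rank perturbations. arXiv:2601.10204.
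4. A. Bloemendal, L. Erdős, A. Knowles, H.-T. Yau, J. Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. *Electron. J. Probab.* 19 (2014), no. 33.
5. S. Chen, D. Kunisky. Universal entrywise eigenvector fluctuations in delocalized spiked matrix models and asymptotics of rounded spectral algorithms. arXiv:2512.11785, version of August 2026.
6. G. Cipolloni, L. Erdős, D. Schröder. Optimal multi-resolvent local laws for Wigner matrices. arXiv:2112.13693.
7. J. Ding, S. B. Hopkins, D. Steurer. Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks. arXiv:2008.13735.
8. L. Erdős. The matrix Dyson equation and its applications for random matrices. arXiv:1903.10060.
9. J. Fan, Y. Fan, X. Han, J. Lv. Asymptotic theory of eigenvectors for random matrices with diverging spikes. *J. Amer. Statist. Assoc.* 117 (2022), 996–1009.
10. E. Feenberg. A note on perturbation theory. *Phys. Rev.* 74 (1948), 206–208.
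11. L. S. Ferreira, F. L. Metz. BBP transition and the leading eigenvector of the spiked Wigner model with inhomogeneous noise. arXiv:2604.18523.
12. R. Geng, Z. He, D.-Z. Liu, G. Zou. BBP transition for deformed inhomogeneous random matrices. arXiv:2610.24796.
13. S. B. Hopkins, D. Steurer. Bayesian estimation from few samples: community detection and related problems. arXiv:1710.00264.
14. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
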